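\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator\diag{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\BB}{\mathbf B}

\begin{document}

\title{Semidefinite descriptions of separable matrix cones: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\cS(n)$, $\cH(n)$, $\cQ(n)$ for the hermitian $n\times n$ matrices over the reals, the complex numbers and the quaternions. A matrix in a tensor product of two such spaces is separable if it is a sum of products of positive semidefinite matrices. Hildebrand proved that a matrix in $\cQ(2)\otimes\cS(3)$ is separable exactly when both the matrix and its partial transpose are positive semidefinite. We give a short, self-contained proof. A single kernel vector identifies a generic boundary point of the cone of such matrices with a linear functional on ternary quartics, and positivity of the partial transpose makes this functional a sum of point evaluations. We also recover the full classification of the spaces $\cH(m)\otimes\cS(n)$ and $\cQ(m)\otimes\cS(n)$ in which separability is described by these semidefinite conditions.
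\end{abstract}

\section{Introduction}

For convex cones $K,K'$ in finite-dimensional real vector spaces, the finite sums of products $x\otimes x'$ with $x\in K$, $x'\in K'$ are called {\sl $K\otimes K'$-separable}. We are concerned with the cones $S_+(n)$, $H_+(n)$, $Q_+(n)$ of positive semidefinite (PSD) matrices in the spaces $\cS(n)$, $\cH(n)$, $\cQ(n)$ of real, complex and quaternionic hermitian matrices. For these cones separability can be compared with two linear matrix inequalities: positivity of the matrix, and positivity of its partial transpose. Together they form the {\sl PPT condition} \cite{Peres}.

By the work of Woronowicz \cite{Woronowicz}, the PPT condition characterizes separability in $\cH(m)\otimes\cH(n)$ precisely when $\min(m,n)=1$ or $m+n\leq5$. In $\cS(m)\otimes\cS(n)$ the answer goes back to Terpstra \cite{Terpstra}: positivity characterizes separability precisely when $\min(m,n)\leq2$. Hildebrand \cite{Hildebrand} settled the spaces $\cH(m)\otimes\cS(n)$ and $\cQ(m)\otimes\cS(n)$. His main result is that every PPT matrix in $\cQ(2)\otimes\cS(3)$ is separable.

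The proof in \cite{Hildebrand}, which is the only one we know of, examines the extreme rays of the PPT cone and adds the imaginary units one at a time. It involves a correspondence between certain planes in $\cS(3)$ and symmetric tensors of order three, a case analysis over the ranks of the matrix and its partial transpose, a computation with quaternionic characteristic polynomials, and a theorem of Dines.

\medskip

The proof given here uses none of these tools and consists of three steps. First, scaling the off-diagonal block reduces the problem to matrices with a kernel vector, and Gaussian elimination puts this vector in a normal form. Second, the matrices annihilating this vector form a space of dimension at most 15. This is the dimension of the space of ternary quartics, and an explicit map identifies the matrices with the linear functionals on quartics. Third, positivity of the partial transpose implies that the functional is nonnegative on squares. It is therefore a sum of point evaluations, each of which corresponds to a product matrix.

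The fact used in the third step is the dual form of Hilbert's theorem that nonnegative ternary quartics are sums of squares \cite{Hilbert}. We prove it in full, by the reduction to a conic that appears in Curto and Yoo \cite{CurtoYoo}. Separability has been treated as a moment problem before, see \cite{NieZhang,BBG}. What we believe to be new is the reduction of the quaternionic problem to three real variables by means of a kernel vector. The notions of component and reducibility, and the use of the symmetry group, are taken from \cite{Hildebrand}.

\medskip

Section 2 fixes the notation and records the symmetries of the cones. Section 3 contains the result on quartics, and Section 4 the proof of the main theorem. Sections 5 and 6 give short proofs of the two further results of \cite{Hildebrand}, concerning $\cH(2)\otimes\cS(4)$ and $\cQ(m)\otimes\cS(2)$. The classification is assembled in Section 7. The standard facts on quaternions that we need are collected in the appendix.

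\section{Definitions and preliminaries}

A bar denotes entrywise conjugation and a star the conjugate transpose. Let $V$ be one of $\cS(m)$, $\cH(m)$, $\cQ(m)$. We realize $V\otimes\cS(n)$ by Kronecker products, so that its elements are the hermitian matrices made of $m\times m$ symmetric blocks of size $n$. The partial transpose of such a matrix $\BB$ is then $\overline\BB$.

\begin{definition}
A matrix $\BB\in V\otimes\cS(n)$ is {\sl PPT} if $\BB\succeq0$ and $\overline\BB\succeq0$. It is {\sl separable} if it is a finite sum of matrices $X\otimes Y$ with PSD factors $X\in V$, $Y\in\cS(n)$.
\end{definition}

The separable cone is closed, because it is generated by the compact set of such products with trace 1. Its elements are sums of matrices $(\xi\otimes x)(\xi\otimes x)^*$ with $x$ real, and hence are PSD. Over $\RR$ and $\CC$ every PSD matrix is PPT.

\begin{lemma}\label{embed}
Embed $V\otimes\cS(n)$ in another space of this kind by enlarging the field of scalars of $V$ and padding the factors with zero rows and columns. Then a matrix is PSD, PPT or separable if and only if its image is.
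\end{lemma}

\begin{proof}
It is enough to see that a separable decomposition of the image yields one of the matrix. Pass to principal submatrices of the factors. Then, as needed, replace each quaternionic factor $X$ by its complex part $(X+\bar iXi)/2$ and each complex factor $X$ by its real part $(X+\overline X)/2$. These operations preserve positivity.
\end{proof}

As in \cite{Hildebrand}, $\Sigma_{6,n}$ and $\Gamma_{6,n}$ denote the separable cone and the PPT cone in $\cQ(2)\otimes\cS(n)$, while $\Sigma_{4,n}$ and $\Gamma_{4,n}$ denote those in $\cH(2)\otimes\cS(n)$. Conjugation preserves $Q_+(2)$. Hence it preserves $\Sigma_{6,n}$, and $\Sigma_{6,n}\subset\Gamma_{6,n}$.

An element of $\cQ(2)\otimes\cS(3)$ will always be written as
\begin{equation}\label{block}
\BB=\begin{pmatrix}A&W\\ \overline W&C\end{pmatrix},\qquad W=W_r+iW_i+jW_j+kW_k .
\end{equation}
Note that $W^T=W$ and $W^*=\overline W$.

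\begin{definition}
The six matrices $A,C,W_r,W_i,W_j,W_k\in\cS(3)$ are the {\sl components} of $\BB$. We call $\BB$ {\sl irreducible} if they are linearly independent, that is, if they form a basis of $\cS(3)$.
\end{definition}

\begin{prop}\label{symmetry}
For $S\in GL_2(\HH)$ and $R\in GL_3(\RR)$, the map $\BB\mapsto(S\otimes R)\BB(S\otimes R)^*$ preserves $\Sigma_{6,3}$, $\Gamma_{6,3}$ and irreducibility.
\end{prop}

\begin{proof}
The map is the tensor product of the real-linear bijections $X\mapsto SXS^*$ and $Y\mapsto RYR^T$. So it preserves separability and irreducibility, and as a congruence it preserves positivity. It remains to check that it preserves the condition $\overline\BB\succeq0$.

For real $S$ the map commutes with conjugation. For $S=\diag(u,1)$ with $|u|=1$ and $R=I_3$ it replaces $W$ by $uW$, which transforms $\overline\BB$ by the congruence with $\diag(1,u)\otimes I_3$. These two kinds of matrices $S$ generate all diagonal matrices in $GL_2(\HH)$, hence all elementary matrices, hence the whole group.
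\end{proof}

\section{Linear functionals on ternary quartics}

Let $\cF_d$ be the space of real forms of degree $d$ in $x=(x_1,x_2,x_3)^T$. The space $\cF_4$ has dimension 15 and is spanned by the squares of elements of $\cF_2$. For $y\in\RR^3$ let $\delta_y\in\cF_4^*$ be the evaluation at $y$. The results of this section are classical.

\begin{lemma}\label{conic}
Let $g\in\cF_2$ be indefinite and let $F\in\cF_4$ be nonnegative. Then there is a quadratic form $h$ with complex coefficients such that $g$ divides $F-|h|^2$.
\end{lemma}

\begin{proof}
A nonnegative binary form is the squared modulus of a complex binary form, as one sees by splitting it into linear factors. In suitable coordinates $\pm g$ equals $x_1x_3-x_2^2$ or $x_1x_2$.

In the first case write $F(s^2,st,t^2)=|h_0(s,t)|^2$, and write the quartic $h_0$ as $h(s^2,st,t^2)$. Then $F-|h|^2$ vanishes under the substitution $x=(s^2,st,t^2)^T$. Modulo $g$, every quartic is a combination of the monomials of degree at most 1 in $x_2$, and the substitution sends these to distinct monomials. So $g$ divides $F-|h|^2$.

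In the second case write $F(x_1,0,x_3)=|h_1(x_1,x_3)|^2$ and $F(0,x_2,x_3)=|h_2(x_2,x_3)|^2$. Multiplying $h_1,h_2$ by complex numbers of modulus 1, we arrange that $x_3^2$ has the coefficient $c=\sqrt{F(0,0,1)}$ in both. For $h=h_1+h_2-cx_3^2$, the form $F-|h|^2$ vanishes on the planes $x_1=0$ and $x_2=0$.
\end{proof}

\begin{prop}\label{moment}
If $\ell\in\cF_4^*$ satisfies $\ell(f^2)\geq0$ for all $f\in\cF_2$, then $\ell$ is a finite sum of evaluations $\delta_y$.
\end{prop}

\begin{proof}
The finite sums of evaluations form a closed convex cone, since it is generated by the compact set $\{\delta_y: |y|=1\}$, whose elements take the value 1 on $|x|^4$. By separation, it suffices to prove $\ell(F)\geq0$ for every nonnegative $F\in\cF_4$. Adding a small multiple of the integral over the unit sphere, we may assume that $\langle f,f'\rangle=\ell(ff')$ is a scalar product on $\cF_2$.

Fix $e\in\RR^3\setminus\{0\}$, and let $g\in\cF_2$ satisfy $\langle g,f\rangle=f(e)$ for all $f\in\cF_2$. Then $g(e)=\langle g,g\rangle>0$. For $\ell'=\ell-\delta_e/g(e)$ we have
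\[
\ell'(ff')=\langle f,f'\rangle-\frac{\langle f,g\rangle\langle g,f'\rangle}{\langle g,g\rangle}.
\]
Thus $\ell'$ vanishes on $g\cF_2$, and $\ell'(f^2)\geq0$ with equality only for $f\in\RR g$.

Suppose $g$ were semidefinite, so that $g=\sum_s l_s^2$ with nonzero linear forms $l_s$. Then $0=\ell'(gx_r^2)=\sum_s\ell'((l_sx_r)^2)$ would give $l_1x_r\in\RR g$ for $r=1,2,3$, which is impossible. Hence $g$ is indefinite. With $h$ from Lemma \ref{conic},
\[
\ell(F)\geq\ell'(F)=\ell'((\operatorname{Re}h)^2)+\ell'((\operatorname{Im}h)^2)\geq0. \qedhere
\]
\end{proof}

\section{$\Gamma_{6,3}=\Sigma_{6,3}$}

We begin by moving to the boundary of the PPT cone.

\begin{lemma}\label{boundary}
If every singular irreducible matrix in $\Gamma_{6,3}$ is separable, then $\Gamma_{6,3}=\Sigma_{6,3}$.
\end{lemma}

\begin{proof}
The convex cone $\Gamma_{6,3}$ has $I_6$ as an interior point, and irreducibility is the nonvanishing of a determinant. So the irreducible matrices are dense in $\Gamma_{6,3}$. As $\Sigma_{6,3}$ is closed, it suffices to treat an irreducible $\BB\in\Gamma_{6,3}$.

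Let $\BB_t$ arise from (\ref{block}) by replacing $W$ with $tW$. Since $W\neq0$, there is a largest $t\geq1$ with $\BB_t\in\Gamma_{6,3}$. For this $t$, one of the irreducible PPT matrices $\BB_t$, $\overline{\BB_t}$ is singular. By assumption that matrix is separable, and then so is its conjugate. The matrix $\BB_0=\diag(A,C)$ is separable too, and $\BB=t^{-1}\BB_t+(1-t^{-1})\BB_0$.
\end{proof}

\begin{lemma}\label{normal}
Let $\BB\in\Gamma_{6,3}$ be singular and irreducible. After a transformation from Proposition \ref{symmetry}, $\BB$ annihilates a vector
\begin{equation}\label{kernel}
v=\begin{pmatrix}a\\b\end{pmatrix},\qquad a=(1,0,p)^T,\quad b=(0,1,q)^T,\qquad pq\neq qp.
\end{equation}
\end{lemma}

\begin{proof}
Split a nonzero kernel vector $v$ into $a,b\in\HH^3$, and form the $2\times3$ matrix with rows $a^T,b^T$. The transformations of Proposition \ref{symmetry} allow us to multiply this matrix from the left by any element of $GL_2(\HH)$ and to permute its columns. By Gaussian elimination we reach either $b=0$, or $a=(1,0,p)^T$ and $b=(0,1,q)^T$ for some $p,q\in\HH$. Two cases have to be excluded.

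\smallskip

1. Suppose $b=0$. Then $Aa=0$, and since $A$ is real, $Ay=0$ for some nonzero real $y$. From $\BB\succeq0$ we get $\overline Wy=0$. So five components of $\BB$ lie in the 3-dimensional space $\{Y\in\cS(3):Yy=0\}$, contrary to irreducibility.

\smallskip

2. Suppose $pq=qp$. Choose the imaginary units such that $p,q\in\CC=\RR+\RR i$, so that $v$ is complex. This choice does not affect irreducibility. Write $\BB=\BB'+\BB''$, where $\BB'$ is complex and
\[
\BB''=\begin{pmatrix}0&W''\\-W''&0\end{pmatrix},\qquad W''=jW_j+kW_k.
\]
The equation $\BB v=0$ splits into $\BB'v=0$ and $\BB''v=0$. Hence $\overline\BB\bar v=\overline{\BB'v}-\BB''\bar v=-\BB''\bar v$. The real number $\bar v^*\overline\BB\bar v$ therefore lies in $\RR j+\RR k$, and so is zero. Since $\overline\BB\succeq0$, this gives $\overline\BB\bar v=0$, that is, $\BB''\bar v=0$.

Now $\BB''(v+\bar v)=0$, so $W_j$ and $W_k$ both annihilate the independent real vectors $\operatorname{Re}a$ and $\operatorname{Re}b$. The matrices in $\cS(3)$ which vanish on a given plane form a line. Thus $W_j,W_k$ are linearly dependent, again contrary to irreducibility.
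\end{proof}

Fix $v$ as in (\ref{kernel}), and consider the real vector space
\[
N=\{\BB\in\cQ(2)\otimes\cS(3):\BB v=0\}.
\]

\begin{lemma}\label{count}
$\dim N\leq15$.
\end{lemma}

\begin{proof}
The equations of $N$ are $Aa+Wb=0$ and $\overline Wa+Cb=0$. They imply
\[
a^*Aa=-a^*Wb=-\overline{b^*\overline Wa}=b^*Cb,
\]
a nontrivial linear condition on the 12 real parameters of $(A,C)$. So as $\BB$ runs through $N$, the triple $(A,C,W_{33})$ runs through a space of dimension at most $11+4$.

If this triple vanishes, then $W_{s2}=-W_{s3}q$ and $\overline{W_{s1}}=-\overline{W_{s3}}\,p$ for $s=1,2,3$. The case $s=3$ shows that the third row of $W$ is zero. By symmetry so is the third column, and then $W=0$. Hence the triple determines $\BB$.
\end{proof}

We now parametrize $N$. For $x\in\RR^3$ put
\[
\alpha=x^Ta=x_1+px_3,\qquad \beta=x^Tb=x_2+qx_3,
\]
and
\[
P(x)=\begin{pmatrix}|\beta|^2&-\alpha\bar\beta\\-\beta\bar\alpha&|\alpha|^2\end{pmatrix}\otimes xx^T .
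\]
The first factor lies in $Q_+(2)$ and annihilates $(\alpha,\beta)^T$. Thus $P(x)$ is separable and belongs to $N$. Since $P$ is a quartic form with values in $N$, any $\ell\in\cF_4^*$ can be applied to it coordinatewise, giving a matrix $\ell(P)\in N$.

\begin{lemma}\label{iso}
The map $\ell\mapsto\ell(P)$ is an isomorphism from $\cF_4^*$ onto $N$. If $\overline{\ell(P)}\succeq0$, then $\ell(f^2)\geq0$ for all $f\in\cF_2$.
\end{lemma}

\begin{proof}
The conjugate of $P$ factors as
\[
\overline{P(x)}=z(x)z(x)^*,\qquad z(x)=\begin{pmatrix}\beta x\\-\alpha x\end{pmatrix}\in\HH^6 .
\]
Consequently
\begin{equation}\label{square}
u^*\,\overline{\ell(P)}\,u=\ell(|u^*z|^2)\qquad\text{for all }u\in\HH^6 .
\end{equation}
The forms $u^*z$ make up the left $\HH$-linear span $L$ of the six quadratic forms $x_s\alpha$, $x_s\beta$. This span contains
\[
\alpha\beta-\beta\alpha=(pq-qp)\,x_3^2,
\]
and hence $x_3^2$. The identities $x_1x_s=x_s\alpha-px_3x_s$ and $x_2x_s=x_s\beta-qx_3x_s$, used first for $s=3$ and then for $s=1,2$, show that $L$ contains all quadratic monomials.

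So every $f\in\cF_2$ has the form $u^*z$, and then $\ell(f^2)=u^*\overline{\ell(P)}u$ by (\ref{square}). This proves the second assertion. It also shows that $\ell(P)=0$ forces $\ell$ to vanish on all squares, and hence on $\cF_4$. The map is thus injective. As $\dim\cF_4^*=15$, it is surjective by Lemma \ref{count}.
\end{proof}

\begin{theorem}\label{main}
$\Gamma_{6,3}=\Sigma_{6,3}$. In other words, a matrix in $\cQ(2)\otimes\cS(3)$ is separable if and only if it is PPT.
\end{theorem}

\begin{proof}
By Lemmas \ref{boundary} and \ref{normal} it suffices to treat $\BB\in\Gamma_{6,3}\cap N$. By Lemma \ref{iso}, $\BB=\ell(P)$ with $\ell$ nonnegative on squares. Proposition \ref{moment} gives $\ell=\sum_s\delta_{y_s}$. Hence $\BB=\sum_sP(y_s)$ is separable.
\end{proof}

The same construction shows that the condition on the partial transpose cannot be dropped.

\begin{corollary}\label{notppt}
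Some PSD matrix in $\cQ(2)\otimes\cS(3)$ is not PPT, and hence not separable.
\end{corollary}

\begin{proof}
Take $p=i$, $q=j$, and let $\ell$ be the integral over the unit sphere. The six entries of $z$ span the 6-dimensional left $\HH$-space $L$, so $u^*z\neq0$ for $u\neq0$. By (\ref{square}), $\overline{\ell(P)}$ is positive definite, whereas $\ell(P)v=0$. For small $\varepsilon>0$ the matrix $\overline{\ell(P)}-\varepsilon I_6$ is therefore PSD, while its conjugate is not.
\end{proof}

\section{A counterexample to $\Gamma_{4,4}=\Sigma_{4,4}$}

We show that a state of P.~Horodecki \cite{Horodecki} has symmetric blocks in a suitable basis, and apply his range argument to it. Let $T$ be the $4\times4$ matrix with ones on the superdiagonal and zeros elsewhere, let $w=(\sqrt2,0,0,1)^T$, and put
\[
M=\begin{pmatrix}I_4&0\\T^T&w\end{pmatrix}\begin{pmatrix}I_4&0\\T^T&w\end{pmatrix}^T
=\begin{pmatrix}I_4&T\\T^T&C\end{pmatrix},\qquad
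C=\begin{pmatrix}2&0&0&\sqrt2\\0&1&0&0\\0&0&1&0\\\sqrt2&0&0&2\end{pmatrix}.
\]
Up to normalization, $M$ is the $2\times4$ state of \cite{Horodecki} with parameter $1/3$.

Let $J$ be the permutation matrix which reverses the four coordinates. Each block $X$ of $M$ satisfies $X^T=JXJ$. Let $U$ be the unitary matrix with columns $(e_s+e_{5-s})/\sqrt2$ and $i(e_s-e_{5-s})/\sqrt2$, where $s=1,2$ and $e_1,\dots,e_4$ is the standard basis. Then $J\overline U=U$, so $U^*XU$ is symmetric for each block $X$. Hence
\[
\BB=(I_2\otimes U)^*M(I_2\otimes U)\in\Gamma_{4,4}.
\]

Suppose $\BB$ is separable. Then its range contains a nonzero vector $\xi\otimes x$ with $\xi\in\CC^2$, $x\in\RR^4$. So the range of $M$ contains $\xi\otimes y$, where $y=Ux$ satisfies $y_3=\bar y_2$ and $y_4=\bar y_1$. If $\xi_1=0$, then $y$ is a multiple of $w$, which contradicts $|y_1|=|y_4|$. We may therefore take $\xi=(1,\mu)^T$. Then $\mu y=T^Ty+\lambda w$ for some $\lambda\in\CC$, that is,
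\[
\mu y_1=\sqrt2\,\lambda,\qquad \mu y_2=y_1,\qquad \mu y_3=y_2,\qquad \mu y_4=y_3+\lambda .
\]
Here $y_2\neq0$, since otherwise $y=0$. The third equation gives $|\mu|=1$, and the second then gives $\mu y_4=\mu\bar\mu\bar y_2=y_3$. So $\lambda=0$ and $\mu^2y_2=\mu y_1=0$, a contradiction. This proves the following result.

\begin{theorem}\label{counter}
$\Gamma_{4,4}\neq\Sigma_{4,4}$. \qed
\end{theorem}

\section{Positivity implies separability in $\cQ(m)\otimes\cS(2)$}

The argument is the usual simultaneous diagonalization. It is applied in \cite{Hildebrand} to extreme rays, but a Schur complement lets us apply it directly.

\begin{theorem}\label{two}
Every PSD matrix in $\cQ(m)\otimes\cS(2)$ is separable.
\end{theorem}

\begin{proof}
After exchanging the tensor factors, the matrix reads $\left(\begin{smallmatrix}A&D\\D&C\end{smallmatrix}\right)$ with $A,D,C\in\cQ(m)$. Since the separable cone is closed, we may assume $A$ is positive definite. By the spectral theorem, a simultaneous congruence of the blocks achieves $A=I_m$ and $D=\diag(\lambda_1,\dots,\lambda_m)$ with real $\lambda_s$. The Schur complement $C-D^2$ is PSD, and
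\[
\begin{pmatrix}I_m&D\\D&C\end{pmatrix}
=\sum_{s=1}^m\begin{pmatrix}1&\lambda_s\\\lambda_s&\lambda_s^2\end{pmatrix}\otimes e_se_s^T
+\begin{pmatrix}0&0\\0&1\end{pmatrix}\otimes(C-D^2). \qedhere
\]
\end{proof}

\section{Conclusions}

To complete the classification we use, as does \cite{Hildebrand}, the classical counterexample in the real case. There is a nonnegative biquadratic form on $\RR^3\times\RR^3$ which is not a sum of squares of bilinear forms \cite{Terpstra,Choi}. The nonnegative forms and the sums of squares are the duals of the separable cone and the PSD cone in $\cS(3)\otimes\cS(3)$. So this space contains a PSD matrix which is not separable.

\begin{theorem}\label{classification}
Let $m,n\geq1$.
\begin{enumerate}
\item[(i)] In $\cS(m)\otimes\cS(n)$ the separable cone equals the PSD cone if and only if $\min(m,n)\leq2$.
\item[(ii)] In $\cH(m)\otimes\cS(n)$ the separable cone equals the PSD cone if and only if $m=1$, or $n\leq2$, or $(m,n)=(2,3)$.
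\item[(iii)] In $\cQ(m)\otimes\cS(n)$ the separable cone equals the PSD cone if and only if $m=1$ or $n\leq2$.
\item[(iv)] In $\cQ(m)\otimes\cS(n)$ the separable cone equals the PPT cone if and only if $m=1$, or $m=2$ and $n\leq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma \ref{embed} throughout. The case $m=1$ is trivial. Theorem \ref{two} gives equality in (i)--(iii) for $n\leq2$, and in (i) for $m\leq2$ by exchanging the factors. Theorem \ref{main} gives equality in (ii) and (iv) for $m=2$, $n\leq3$.

In all other cases the cones differ. For (i)--(iii) with $m,n\geq3$ this follows from the real counterexample above. For (ii) and (iv) with $m=2$, $n\geq4$ it follows from Theorem \ref{counter}, and for (iii) with $m=2$, $n\geq3$ from Corollary \ref{notppt}. For (iv) with $m\geq3$, the matrix $\eta\eta^*\in Q_+(3)$ of the appendix is separable in $\cQ(3)\otimes\cS(1)$ but not PPT.
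\end{proof}

Part (iv) includes the trivial cases $m=1$, $n\geq5$, which the corresponding statement in \cite{Hildebrand} leaves out. The tables show which cone coincides with the separable cone, and a dash means that neither does.

\begin{center}
\begin{tabular}{c|ccc}
\multicolumn{4}{c}{$\cH(m)\otimes\cS(n)$}\\[2pt]
 & $n=2$ & $n=3$ & $n\geq4$\\ \hline
$m=2$ & PSD & PSD & --\\
$m\geq3$ & PSD & -- & --
\end{tabular}
\qquad
\begin{tabular}{c|ccc}
\multicolumn{4}{c}{$\cQ(m)\otimes\cS(n)$}\\[2pt]
 & $n=2$ & $n=3$ & $n\geq4$\\ \hline
$m=2$ & PSD & PPT & --\\
$m\geq3$ & PSD & -- & --
\end{tabular}
\end{center}

Parts (iii) and (iv), together with Corollary \ref{notppt} and the example in the appendix, also give the last result of \cite{Hildebrand}.

\begin{corollary}
Transposition preserves positivity in $\cQ(m)\otimes\cS(n)$ if and only if $m=1$, or $m=2$ and $n\leq2$. \qed
\end{corollary}

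\appendix

\section{Quaternions}

A general reference is \cite{Zhang}. Two quaternions commute exactly when their imaginary parts are linearly dependent over $\RR$. Any imaginary quaternion of modulus 1 can serve as the first member of a triple with the multiplication table of $i,j,k$. Since $\HH$ is a division ring, Gaussian elimination applies to quaternionic matrices, and $GL_n(\HH)$ is generated by the elementary matrices.

The spectral theorem states that each $X\in\cQ(n)$ equals $UDU^*$ with $U^*U=I_n$ and $D$ real and diagonal. It follows that a PSD matrix $X$ is a sum of matrices $\xi\xi^*$, that it is either singular or positive definite, and that $u^*Xu=0$ implies $Xu=0$.

Completing the square shows that $X\in\cQ(2)$ is PSD if and only if $X_{11},X_{22}\geq0$ and $X_{11}X_{22}\geq|X_{12}|^2$. So conjugation preserves $Q_+(2)$. It does not preserve $Q_+(3)$: for the vector $\eta=(1,i,j)^T$, taken from \cite{Hildebrand}, one has
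\[
\overline{\eta\eta^*}\,\eta=\begin{pmatrix}1&i&j\\-i&1&k\\-j&-k&1\end{pmatrix}\begin{pmatrix}1\\i\\j\end{pmatrix}=-\eta .
\]

\end{document}
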